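# Short proofs of the characterization and learning theorems for conjunctive queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ten Cate and Dalmau proved that a conjunctive query is determined by finitely many examples exactly when it is equivalent to a c-acyclic one. They also showed that, for c-acyclic queries, the examples can be computed in polynomial time and the query can be learned in polynomial time from membership queries. We give short, self-contained proofs of these results and of their theorem on acyclic examples. All four follow from two elementary lemmas about when a homomorphism has a right inverse.

## 1. Introduction

### Definitions

Fix a finite relational schema and an integer $k\ge0$. As in [1], "polynomial time" refers to this fixed choice.

A *structure* $A$ is a finite set of facts $R(v_1,\dots,v_\ell)$, $\ell\ge1$, with a $k$-tuple $\mathbf a$, which may have repetitions. Its *elements* are those occurring in a fact or in $\mathbf a$. The entries of $\mathbf a$ are *distinguished*, and the other elements are *inner*. (Isolated inner elements, which [1] allows, do not affect the homomorphism order.) We write $\mathbf c$ for the tuple of a structure $C$.

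A *homomorphism* is a map on elements that sends facts to facts and the tuple to the tuple. We write $A\to C$ if one exists. Structures that map to each other are *equivalent*.

A *conjunctive query* (CQ) is identified with a structure in which every distinguished element occurs in a fact. A structure $D$ is a *positive example* for a CQ $Q$ if $Q\to D$, and a *negative example* otherwise. Equivalence of CQs is then logical equivalence [11]. A finite set of examples, labelled according to $Q$, *characterizes* $Q$ within a class if every CQ of the class that gives the same labels is equivalent to $Q$.

The *incidence graph* of $A$ is the bipartite multigraph on elements and facts with one edge for each occurrence of an element in a fact. We call $A$

- *acyclic* if this graph is a forest;
- *c-acyclic* if every cycle contains a distinguished element;
- *c-connected* if every component contains a distinguished element.

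A *frontier* for $A$ within a class $\mathcal C$ is a finite set $\mathcal F$ of structures such that:

- every $F\in\mathcal F$ satisfies $F\to A$ and $A\not\to F$;
- every $C\in\mathcal C$ with $C\to A$ and $A\not\to C$ maps to a member of $\mathcal F$.

When no class is named, we mean all structures or all CQs.

A frontier $\mathcal F$ for a CQ $Q$ gives a characterization, with $Q$ as the positive example and $\mathcal F$ as the negative examples. Indeed, a CQ $Q'$ of the class that gives these labels maps to $Q$ and to no member of $\mathcal F$, so $Q\to Q'$.

### The theorem

**Theorem** (ten Cate and Dalmau [1]).

1. *A frontier for a c-acyclic structure can be computed in polynomial time. Hence so can a characterization of a c-acyclic CQ.*
2. *A structure that has a frontier, or a CQ that has a characterization, is equivalent to a c-acyclic one.*
3. *Given an oracle that labels examples according to an unknown c-acyclic CQ $Q$, one can find an equivalent c-acyclic CQ in time polynomial in the size of $Q$.*
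4. *Let $k\ge1$, and let $\mathcal T$ be the class of c-connected acyclic structures. For $A\in\mathcal T$, a frontier within $\mathcal T$ consisting of members of $\mathcal T$ can be computed in polynomial time. If $A$ is a CQ, so can a characterization within $\mathcal T$ whose examples are CQs in $\mathcal T$.*

### Previous work

The qualitative theory of frontiers and the related homomorphism dualities is due to Nešetřil and Tardif [2], Foniok, Nešetřil and Tardif [3], and Alexe, ten Cate, Kolaitis and Tan [4]. Their constructions are exponential.

To my knowledge, the proofs in [1] are still the simplest that give the whole theorem. Later papers extend the unary case to ontologies [5], quote the results [6, 9], construct polynomial relativized duals for paths [7], or construct duals in exponential time through adjoint functors [8].

### What is new

The proofs are new. They simplify [1] in four ways.

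1. In [1], frontiers are built in three stages: for connected cores, for disjoint unions, and for repeated distinguished elements. The first stage re-roots the tree at every element and compares smallest failing branches. Here one construction, one rooting and one bottom-up pass cover all cases, and no minimal choice is needed.
2. In [1], the converse passes through exponential structures to the duality theorems of [3, 4]. Here it is a direct pigeonhole argument.
3. The learner in [1] reduces to binary relations and calls a girth-raising subroutine with its own termination proof. Ours is a single loop and needs neither.
4. In [1], part 4 has a separate recursive construction, then skeletons, splittings and radial extensions for $k>1$, then a reduction of arities. Here it follows from the lemma behind part 1, for all $k$ and all arities at once.

There is one cost. In part 4 our polynomial has degree $O(k)$, whereas in [1] the parameter $k$ contributes only a factor exponential in $k$. This does not affect the theorem, in which $k$ is fixed.

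Several ideas are borrowed. In the main connected case, the frontier of Section 3 is that of [1] up to renaming, which in turn refines [2]. The bottom-up pass is the usual evaluation of acyclic queries [10], and a similar labelling is used for paths in [7]. The pigeonhole idea comes from the density arguments of [2]. Doubling along a cycle, counting elements to measure progress, and attaching fresh copies of $A$ all appear in [1, 5].

The proof of the theorem uses no cited result. An appendix treats a further statement, on classes of bounded expansion, that [1] derives from work of Nešetřil and Ossona de Mendez.

## 2. Sections

Let $h\colon C\to A$ be a homomorphism. An element or fact of $C$ *lies over* its image. A *section* of $h$ is a homomorphism $\sigma\colon A\to C$ with $h\sigma=\mathrm{id}$. When $h$ is understood, we speak of a section of $C$.

Write $A-f$ for $A$ without the fact $f$. Call $A$ a *core* if $A\not\to A-f$ for every fact $f$. An endomorphism of a core is onto the facts, hence onto the elements, and so is an automorphism.

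Every structure $A$ has an equivalent core: delete a fact $f$ as long as $A\to A-f$. This core is a substructure of $A$, so it inherits acyclicity and c-acyclicity. It is also a homomorphic image of $A$, so it inherits c-connectedness and being a CQ. Equivalent structures have the same frontiers and characterizations.

**Lemma 1.** *If $A$ is a core and $h\colon C\to A$, then $A\to C$ if and only if $h$ has a section.*

*Proof.* If $u\colon A\to C$, then $hu$ is an automorphism and $u(hu)^{-1}$ is a section. The converse is trivial. ∎

The next two lemmas are stated in terms of sections. They do not assume that $A$ is a core.

## 3. Structures without cycles: proof of part 1

Let $A$ be c-acyclic. Deleting the distinguished elements from its incidence graph leaves a forest. Choose a fact in each tree as its *root*. Then:

- each inner element is the child of exactly one fact, and occurs in it once;
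- each non-root fact $g$ has a parent element $p(g)$, which occurs in $g$ once;
- every entry of a fact is its parent, one of its children, or distinguished.

**Construction.** Add new elements, called *twins*: a twin $x_g$ of $p(g)$ for each non-root fact $g$, and a twin $a'$ of each distinguished element $a$. Let $\pi$ send each twin to its original and fix the elements of $A$. For a non-root fact $g$, let $g^*$ be $g$ with $p(g)$ replaced by $x_g$. Put
$$B=\{\text{facts } e : \pi(e)\in A\}\setminus\{g^*: g\text{ a non-root fact of }A\}.$$
Thus $B$ contains all facts of $A$. One can think of $x_g$ as a copy of $p(g)$ at which $g$ fails.

Let $\mathcal F(A)$ consist of the structures

- $(B-r,\ \mathbf a)$, for each root $r$;
- $(B,\ \mathbf b)$, for each $\mathbf b$ such that $\pi(\mathbf b)=\mathbf a$ and $b_i\ne b_j$ for some $i,j$ with $a_i=a_j$.

Each maps to $A$ by $\pi$. If $A$ has $m$ facts of arity at most $w$, there are at most $m+2^k$ such structures, each with at most $m(m+1)^w$ facts. They can be listed in polynomial time.

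For example, let $k=0$, and let $A$ have the root $r=R(u,v)$ and one other fact $g=R(v,z)$. Then $B=\{R(u,v),R(u,x_g),R(v,z)\}$, and $B-r$ consists of two disjoint edges.

**Lemma 2.** *Let $A$ be c-acyclic.*

*(a) The only section of $(B,\mathbf a)$ is the inclusion. No member of $\mathcal F(A)$ has a section.*

*(b) If $h\colon C\to A$ has no section, then $C$ maps to a member of $\mathcal F(A)$.*

*Proof.* (a) A section $\sigma$ of $(B,\mathbf a)$ fixes the distinguished elements. Suppose it moves an inner element, and let $a$ be a deepest one that it moves. Then $\sigma(a)=x_g$ for a child $g$ of $a$, and $\sigma$ fixes the other entries of $g$. So $\sigma(g)=g^*\notin B$, a contradiction.

The inclusion uses every root, so $(B-r,\mathbf a)$ has no section. For members of the second kind, no map sends $\mathbf a$ to $\mathbf b$.

(b) We define a map $\varphi$ on the elements of $C$ with $\pi\varphi=h$. Call $c$ *good* if $\varphi(c)=h(c)$.

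First let $c$ lie over a distinguished element $a$, and let $i$ be the first index with $a_i=a$. Put $\varphi(c)=a$ if $c=c_i$, and $\varphi(c)=a'$ otherwise.

Next treat the inner elements $a$ from the leaves upward. Let $c$ lie over $a$. For a child $g$ of $a$, a *$g$-support* of $c$ is a fact of $C$ over $g$ that contains $c$ and whose other entries are good. Put
$$\varphi(c)=\begin{cases}a&\text{if $c$ has a $g$-support for every child $g$ of $a$,}\\ x_g&\text{otherwise, for any child $g$ such that $c$ has no $g$-support.}\end{cases}$$

A fact sent to $g^*$ would be a $g$-support of an element sent to $x_g$. So there is no such fact, and $\varphi$ sends all facts of $C$ into $B$. There are three cases.

*Case 1: $\varphi(c_j)\ne a_j$ for some $j$.* The first index $i$ with $a_i=a_j$ has $\varphi(c_i)=a_i\neq\varphi(c_j)$. So $C\to(B,\varphi(\mathbf c))\in\mathcal F(A)$.

*Case 2: $\varphi(\mathbf c)=\mathbf a$, and some root $r$ is not the $\varphi$-image of a fact.* Then $C\to(B-r,\mathbf a)$.

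*Case 3: $\varphi(\mathbf c)=\mathbf a$, and every root is the $\varphi$-image of a fact.* We construct a section $\sigma$, contrary to the hypothesis. Send each distinguished element to the unique good element over it, so that $\sigma(\mathbf a)=\mathbf c$.

From the roots downward, choose over each fact $g$ a fact $e_g$ whose entries are all good, and let $\sigma$ send the children of $g$ to the corresponding entries of $e_g$. For a root, $e_g$ exists by the case assumption. For any other fact, take a $g$-support of the good element $\sigma(p(g))$. Each inner element receives exactly one value, and $\sigma(g)=e_g$ for every $g$. So $\sigma$ is a section. ∎

**Proof of part 1.** If $A$ is a c-acyclic core, Lemmas 1 and 2 show that $\mathcal F(A)$ is a frontier for $A$.

It remains to compute the core of a c-acyclic $A$, for which it suffices to test $A\to D$ in polynomial time. This is well known, and the pass above does it. The pass runs in polynomial time on any $h\colon C\to A$. In Case 3 there is a section. In Cases 1 and 2 there is none, since composing one with $\varphi$ would contradict (a). Apply this to the projection $A\times D\to A$ of the direct product, whose sections correspond to the homomorphisms $A\to D$. ∎

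## 4. Structures with a cycle: proof of part 2

Suppose that $A$ is not c-acyclic. Choose a cycle of its incidence graph with no distinguished element. Mark one edge of the cycle, that is, one occurrence of an inner element $a$ in a fact $f$.

For $n\ge2$, define $A[n]$ as follows. Take $n$ copies of $A$, called *layers*, that share the distinguished elements and are otherwise disjoint. Write $v^s$ and $g^s$ for the copies of an element $v$ and a fact $g$ in layer $s$. Replace each $f^s$ by the facts $f^{s,t}$, for all $t\ne s$, where $f^{s,t}$ is $f^s$ with $a^t$ in the marked position.

Forgetting the layers is a homomorphism $A[n]\to A$. If $A$ is a CQ, so is $A[n]$.

**Lemma 3.**

*(a) $A[n]$ has no section.*

*(b) If $A[n]\to D$ and $D$ has fewer than $n$ elements, then $A\to D$.*

*(c) If $Q$ is c-acyclic and $Q\to A$, then $Q\to A[n]$.*

*Proof.* (a) A section assigns a layer to each element of the chosen cycle. Going around the cycle, the layer changes when we pass through $f$ and at no other fact. But it cannot change exactly once around a cycle.

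(b) Let $u\colon A[n]\to D$. There are $s\ne t$ with $u(a^s)=u(a^t)$. The map $v\mapsto u(v^s)$ sends $f$ to $u(f^{s,t})$ and every other fact $g$ to $u(g^s)$. So it is a homomorphism $A\to D$.

(c) The construction has the following property. Given a fact $g$ of $A$, a position, and an element over the entry of $g$ in that position, some fact over $g$ has that element in that position.

Root $Q$ as in Section 3, and lift $h\colon Q\to A$ from the roots downward. For each fact $e$ of $Q$, choose a fact over $h(e)$ that agrees with the value already given to the parent of $e$, if there is a parent. Use it to give values to the children of $e$. Distinguished elements cause no conflict, since only one element lies over each distinguished element of $A$. ∎

**Proof of part 2.** Let $A$ be a core that is not c-acyclic. By Lemmas 1 and 3(a), $A[n]\to A$ and $A\not\to A[n]$. By Lemma 3(b), $A$ and $A[n]$ map to exactly the same structures with fewer than $n$ elements. Taking $n$ larger than every structure in a proposed frontier or characterization shows that $A$ has neither. ∎

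## 5. Learning: proof of part 3

The *tests* for a structure $H$ are the members of $\mathcal F(H)$ if $H$ is c-acyclic, and the single structure $H[2]$ otherwise. Each test comes with a homomorphism to $H$ that has no section.

Start with the one-element structure $H$ containing all possible facts. It is a positive example. Repeat these two steps.

1. Go through the facts of $H$, deleting each one whose removal leaves $H$ positive.
2. If some test for $H$ is positive, replace $H$ by it. Otherwise output $H$.

*Correctness.* We always have $Q\to H$, so $H$ is a CQ. When no test is positive, $H$ is c-acyclic by Lemma 3(c). By Lemma 2(b), a homomorphism $Q\to H$ then has a section. So $H$ is equivalent to $Q$.

*Running time.* After step 1, every homomorphism $Q\to H$ is onto the facts, and hence onto the elements. So $H$ is no larger than $Q$, its tests have polynomial size, and each round takes polynomial time.

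Let $H$ and $H'$ be the results of step 1 in consecutive rounds. Then $H'$ is a substructure of a test for $H$, which gives a homomorphism $\pi\colon H'\to H$ with no section. The composite $Q\to H'\to H$ is onto the facts and elements, so $\pi$ is too. If $\pi$ were injective, its inverse would be a section. Hence $H'$ has more elements than $H$.

The number of rounds is therefore at most one more than the number of elements of $Q$. ∎

## 6. Acyclic frontiers: proof of part 4

For a structure $C$, let $C^\circ$ be obtained by adding the facts $P_1(c_1),\dots,P_k(c_k)$, with new unary symbols $P_i$, and forgetting the tuple. The homomorphisms $C\to D$ are exactly the homomorphisms $C^\circ\to D^\circ$. If $C$ is acyclic, so is $C^\circ$.

Let $A\in\mathcal T$. By Sections 2 and 3, we may assume that it is a core. Each component of $A^\circ$ contains a fact $P_j(a_j)$; choose one as its root. Construct $B$ and $\pi$ from $A^\circ$ as in Section 3. Since $A^\circ$ has no distinguished elements, the only twins are the $x_g$, and $\mathcal F(A^\circ)$ consists of the structures $B-r$.

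**Construction.** Call a fact of $B$ *basic* if either

- it contains exactly one twin, or
- it lies over some $g$ and contains exactly two twins, one of which is $x_g$.

In each basic fact, replace each entry $b$ that is not a twin by the element $b$ of a fresh copy of $A^\circ$, using a separate copy for every occurrence. Let $T$ consist of the resulting facts, all these copies, and one spare copy of $A^\circ$. Folding the copies onto $A^\circ\subseteq B$ gives a homomorphism $T\to B$ that fixes the twins.

If $A^\circ$ has $m$ facts of arity at most $w$, there are $O(m^2)$ basic facts. So $T$ has $O(wm^3)$ facts and can be written down directly.

The structure $T$ is acyclic. Each copy of $A^\circ$ is a forest attached by at most one edge of the incidence graph, so a cycle could use only twins and two-twin facts. Such a fact joins $x_g$ to $x_{g'}$, where $g$ is the grandparent of $g'$, and there is just one for each such pair. These links form a forest.

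**Lemma 4.** *Let $D$ be acyclic, let $\varphi\colon D\to B$, and suppose that $\varphi(d_0)$ is a twin. Then some $\psi\colon D\to T$ has $\psi(d_0)=\varphi(d_0)$.*

*Proof.* Put $h=\pi\varphi$. Map the components not containing $d_0$ into the spare copy by $h$. Root the remaining component at $d_0$, put $\psi(d_0)=\varphi(d_0)$, and work downward.

Suppose that $\psi(d)=\varphi(d)=x_g$, and let $e$ be a child fact of $d$. We turn $\varphi(e)$ into a basic fact by keeping one or two of its twins and replacing the others by their originals.

- If $h(e)\ne g$, keep only $x_g$. The result is in $B$, since the only deleted fact containing $x_g$ is $g^*$, which lies over $g$.
- If $h(e)=g$, then $\varphi(e)\ne g^*$ implies that $\varphi(d')$ is a twin for some other entry $d'$ of $e$. Keep $x_g$ and $\varphi(d')$.

Map $e$ to the corresponding fact of $T$. For each entry of $e$ that lands in a fresh copy, map everything below that entry into the same copy by $h$. In the second case $\psi(d')=\varphi(d')$ is a twin, and we continue from $d'$. ∎

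**Proof of part 4.** Consider each $k$-tuple $\mathbf b$ such that $P_i(b_i)\in T$ for all $i$ and some $b_j$ is a twin. Form $G_{\mathbf b}$ from $T$ by erasing all $P_i$-facts, distinguishing $\mathbf b$, and keeping only the components that meet $\mathbf b$. There are polynomially many structures $G_{\mathbf b}$. Each belongs to $\mathcal T$ and maps to $A$ through $T\to B\to A^\circ$.

Suppose that $A\to G_{\mathbf b}$. By Lemma 1, $G_{\mathbf b}$ has a section. It sends $a_i$ to $b_i$, so it is also a section of $T\to A^\circ$. Composing with $T\to B$ gives a section of $B$ that sends $a_j$ to a twin. This contradicts Lemma 2(a).

Now let $C\in\mathcal T$ with $C\to A$ and $A\not\to C$. Then $C^\circ\to A^\circ$ has no section. Lemma 2(b) gives $\varphi\colon C^\circ\to B-r$ for some root $r=P_j(a_j)$. Since $P_j(\varphi(c_j))\in B-r$, the element $\varphi(c_j)$ is a twin.

By Lemma 4 there is $\psi\colon C^\circ\to T$ with $\psi(c_j)$ a twin. So $\mathbf b=\psi(\mathbf c)$ is one of our tuples, and $C\to G_{\mathbf b}$ because $C$ is c-connected. Thus the structures $G_{\mathbf b}$ form a frontier within $\mathcal T$.

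For the statement about CQs, discard those $G_{\mathbf b}$ in which some distinguished element occurs in no fact. No CQ maps to them. ∎

## Appendix. Classes of bounded expansion

Ten Cate and Dalmau also deduce from a theorem of Nešetřil and Ossona de Mendez [13] that every structure has a frontier within any class $\mathcal C$ whose Gaifman graphs have bounded expansion. Hence every CQ has a characterization within such a class. For completeness, here is a version of the argument of [13] that covers distinguished elements. I claim no novelty for it, and nothing above depends on it.

We use the following characterization of bounded expansion [12]. For every $p$ there is $N(p)$ such that each graph in the class has a colouring with $N(p)$ colours in which any set of at most $p$ colours induces a graph of tree-depth at most $p$.

Let $A$ have $p$ elements, and let $C\in\mathcal C$ with $A\not\to C$. Colour $C$ in this way. For a set $I$ of at most $p$ colours, let $C_I$ consist of the facts of $C^\circ$ whose entries all have colours in $I$. Its elements can be arranged in a rooted forest of height at most $p$ so that each fact lies along a branch.

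Whenever two sibling subtrees, with their facts, are isomorphic over their ancestors, fold one onto the other. Roots count as siblings. By induction on height, the remaining substructure $K_I$ has at most $s$ elements, where $s$ is computable from $p$. Number these elements from $1$ to at most $s$, and let $\rho_I\colon C_I\to K_I$ be the folding map.

Label each element $c$ of $C$ by its colour and by the values $\rho_I(c)$, for all $I$ where this is defined. Let $D$ be the image of $C$ under the labelling. Then $C\to D$, and $D$ has at most $M=N(p)(s+1)^{2^{N(p)}}$ elements.

Suppose that $A^\circ\to D^\circ$. The image uses a set $I$ of at most $p$ colours, and each of its facts comes from a fact of $C_I$. Reading the $I$-coordinate gives $A^\circ\to K_I\subseteq C^\circ$, a contradiction. So $A\not\to D$.

It follows that the products $A\times D$, over all $D$ with at most $M$ elements and $A\not\to D$, form a frontier within $\mathcal C$. It can be constructed effectively when $N$ is computable.

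The claim of effectiveness in [1] must be read with such a proviso. Let $Z_n$ be the directed $n$-cycle. Let $G_n$ be a transitive tournament on $t(n)$ vertices with each arc replaced by a directed path of length $n$. These graphs form a class of bounded expansion for every function $t$, because the subdivisions grow with $n$. We have $G_n\to Z_n$ and $Z_n\not\to G_n$, and identifying two tournament vertices creates an image of $Z_n$. So a frontier for $Z_n$ within this class has a member with at least $t(n)$ elements, and $t$ need not be computably bounded.

## References

1. B. ten Cate and V. Dalmau. Conjunctive queries: unique characterizations and exact learnability. *ACM Trans. Database Syst.* 47(4), Article 14, 2022. arXiv:2008.06824.
2. J. Nešetřil and C. Tardif. Duality theorems for finite structures (characterising gaps and good characterisations). *J. Combin. Theory Ser. B* 80, 2000.
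3. J. Foniok, J. Nešetřil and C. Tardif. Generalised dualities and maximal finite antichains in the homomorphism order of relational structures. *European J. Combin.* 29, 2008.
4. B. Alexe, B. ten Cate, P. G. Kolaitis and W.-C. Tan. Characterizing schema mappings via data examples. *ACM Trans. Database Syst.* 36(4), 2011.
5. M. Funk, J. C. Jung and C. Lutz. Frontiers and exact learning of ELI queries under DL-Lite ontologies. *IJCAI*, 2022. arXiv:2204.14172.
6. B. ten Cate, V. Dalmau, M. Funk and C. Lutz. Extremal fitting problems for conjunctive queries. *PODS*, 2023. arXiv:2206.05080.
7. B. ten Cate, M. Funk, J. C. Jung and C. Lutz. Extremal fitting CQs do not generalize. arXiv:2312.03407, 2023.
8. B. ten Cate, V. Dalmau and J. Opršal. Right-adjoints for Datalog programs, and homomorphism dualities over restricted classes. arXiv:2302.06366, 2023.
9. M. Funk, S. Hosemann and C. Lutz. Finite characterizability of EL and ELI ontologies. arXiv:2612.17234, 2026.
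10. M. Yannakakis. Algorithms for acyclic database schemes. *VLDB*, 1981.
11. A. K. Chandra and P. M. Merlin. Optimal implementation of conjunctive queries in relational data bases. *STOC*, 1977.
12. J. Nešetřil and P. Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions. *European J. Combin.* 29, 2008.
13. J. Nešetřil and P. Ossona de Mendez. Grad and classes with bounded expansion III. Restricted graph homomorphism dualities. *European J. Combin.* 29, 2008.
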